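# A classification of the Shimura subvarieties of $\mathcal A_g$ in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moonen classified the one-dimensional Shimura subvarieties of $\mathcal A_g$ in terms of Shimura data. We classify those of every dimension. We decide when two entries of the list are equivalent and when the primitive partial CM types in it exist; Moonen left both questions open for curves. We also show that Satake's conditions, together with an obvious parity condition, suffice for a rational representation to define a Kuga fibre variety. This was previously known for some multiple of the representation.

## 1. Introduction

A *Shimura subdatum* is a quadruple $(V,\psi,G,Y)$. Here $(V,\psi)$ is a symplectic $\mathbb Q$-space of dimension $2g>0$, and $(G,Y)$ is a Shimura datum contained in the Siegel datum of $(V,\psi)$. We require $G$ to be the generic Mumford–Tate group. This means that for one, equivalently every, component $Y^+$ of $Y$, no proper $\mathbb Q$-subgroup of $G$ receives all $h\in Y^+$. Two subdata are *equivalent* if a symplectic similitude carries one to the other.

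These are the objects and the equivalence relation of [Mo, 5.3], without the restriction $\dim Y=1$. The equivalence classes describe the Shimura subvarieties of $\mathcal A_g$ up to Hecke translation.

**Previous results.**

* Dimension $0$ is classical CM theory. Schappacher [Sp] determined the CM fields that carry a primitive CM type.
* In arbitrary dimension, Satake [Sa65, Sa67] and Deligne [De79, 1.3] determined the complex representations of $G^{\rm der}$ that can occur. Deligne [De79, 2.3.10] and Addington [Ad] constructed rational examples. Abdulali [Ab] proved that if a rational representation satisfies Satake's conditions, then *some multiple* of it defines a Kuga fibre variety. These results do not classify the centre of $G$ and its action. The abstract characterization of Mumford–Tate groups is surveyed in [Mi].
* For $\dim Y=1$, Moonen [Mo, Theorem 5.7] constructed all subdata with $V$ isotypic, including the centre, by means of *primitive partial CM types*. He left open when such types exist [Mo, 5.6], and when two polarizations give equivalent subdata in Albert type IV [Mo, 5.8].

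**New results.**

* Theorem A classifies all subdata, of any dimension and any Dynkin type, and determines all equivalences between them. Neither $G^{\rm ad}$ nor the generic abelian variety is assumed simple. Corollary 8.1 gives the answer for curves in closed form.
* Theorem B determines exactly when primitive partial CM types exist.
* Theorem C determines which multiples of an irreducible representation of $G^{\rm der}$ come from a simple abelian variety. It also removes the multiple from Abdulali's theorem.

Two ideas are borrowed. Splitting the Hodge cocharacter into a central and a semisimple part goes back to Satake and Deligne. Recording the central part by a primitive partial CM type is Moonen's idea. We take as given the classical theories of adjoint Shimura data and of hermitian forms over number fields.

## 2. Statement of the results

### 2.1 Notation

Let $\overline{\mathbb Q}\subset\mathbb C$ and $\Gamma=\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, and let $c\in\Gamma$ be complex conjugation. For an étale $\mathbb Q$-algebra $R$, put $\mathrm{Emb}(R)=\mathrm{Hom}(R,\overline{\mathbb Q})$ and $T_R=\mathrm{Res}_{R/\mathbb Q}\mathbb G_m$. We identify $R\otimes\mathbb C=\mathrm{Lie}(T_R)_{\mathbb C}$ with the functions $\mathrm{Emb}(R)\to\mathbb C$, and $X_*(T_R)_{\mathbb Q}$ with the rational-valued functions.

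CM fields are totally imaginary. The algebra $R$ is a product of totally real and CM fields if and only if $c$ commutes with $\Gamma$ on $\mathrm{Emb}(R)$. This property passes to subalgebras, quotients and tensor products.

For a totally real or CM field $E$, let $\iota$ be its complex conjugation and $E_0$ the fixed field of $\iota$. Let $E_0^+$ be the group of totally positive elements of $E_0$. Put $N(e)=e\,\iota(e)$ and $U_E=\ker(N\colon T_E\to T_{E_0})$.

### 2.2 Bases

A *base* is a pair $\mathcal S=(S,X)$. Here $S$ is a simply connected semisimple $\mathbb Q$-group, possibly trivial, and $X$ is a connected component of a Shimura datum for $S^{\rm ad}$. A subdatum with a chosen component $Y^+$ has a base: $S$ is the simply connected cover of $G^{\rm ad}$, and $X$ is the isomorphic image of $Y^+$.

Put $\mathfrak s=\mathrm{Lie}(S)$. For $x\in X$, let $H_x=d\mu_x(1)\in\mathfrak s_{\mathbb C}$, where $\mu_x$ is the Hodge cocharacter. Let $\mu$ be the dominant coweight conjugate to the $\mu_x$. For a dominant weight $\lambda$, let $L_\lambda$ be the irreducible complex representation of highest weight $\lambda$, and let $L_{\lambda^*}$ be its dual. The group $\Gamma$ acts on the Dynkin diagram and on the dominant weights.

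We use the following standard facts ([De79, 1.2 and 2.3.4], [PR, Ch. 7]).

* **(F1)** $S(\mathbb R)$ is connected and maps onto $S^{\rm ad}(\mathbb R)^+$. The latter group is transitive on $X$ and is the stabilizer of $X$ in $S^{\rm ad}(\mathbb R)$.
* **(F2)** $\overline{H_x}=-H_x$, and conjugation by $\exp(\pi iH_x)$ is a Cartan involution. The simple factors of $S_{\mathbb R}$ are absolutely simple, and $H_x$ has nonzero component exactly in the noncompact ones. Every $\mathbb Q$-simple factor has a noncompact real factor.
* **(F3)** $c\lambda=\lambda^*$.

The operator $H_x$ is semisimple on $L_\lambda$, and its eigenvalues are congruent modulo $\mathbb Z$. The largest is $\langle\lambda,\mu\rangle\ge0$ and the smallest is $-\langle\lambda^*,\mu\rangle\le 0$. Their difference is the integer
$$\ell(\lambda)=\langle\lambda+\lambda^*,\mu\rangle .$$
A $\Gamma$-orbit $\Lambda$ of dominant weights is *admissible* if $\ell\le1$ on $\Lambda$. We then write $\Lambda=\Lambda_0\sqcup\Lambda_1$ according to the value of $\ell$. The orbit $\{0\}$ is allowed. There are finitely many admissible orbits, and Lemma 7.2 lists them.

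Each orbit $\Lambda$ corresponds to an irreducible $\mathbb Q$-representation $W_\Lambda$ of $S$ [Ti]. Let $A_\Lambda$ be the image of the enveloping algebra of $\mathfrak s$ in $\mathrm{End}(W_\Lambda)$. This is the Tits algebra, and
$$A_\Lambda\otimes\mathbb C=\prod_{\lambda\in\Lambda}\mathrm{End}(L_\lambda).$$
Thus $A_\Lambda$ is central simple of degree $n_\Lambda=\dim L_\lambda$ over a field $k_\Lambda$ with $\mathrm{Emb}(k_\Lambda)=\Lambda$. By (F3), $k_\Lambda$ is totally real or CM.

### 2.3 Types

A *type* is a triple $t=(\Lambda,E,\Phi)$ where:

* $\Lambda$ is an admissible orbit;
* $E$ is a totally real or CM field extension of $k_\Lambda$, with restriction map $\mathrm{res}\colon\mathrm{Emb}(E)\to\Lambda$;
* $\Phi\subset\mathrm{Emb}(E)$ satisfies $\Phi\sqcup c\Phi=\mathrm{res}^{-1}(\Lambda_0)$.

Types are taken up to $k_\Lambda$-isomorphism of $(E,\Phi)$. A type is *primitive* if $\Phi$ is not the preimage of a subset of $\mathrm{Emb}(E')$ for any field $k_\Lambda\subset E'\subsetneq E$.

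Let $V_t$ be the simple module over $A_t=E\otimes_{k_\Lambda}A_\Lambda$. It is a representation of $T_E\times S$. Put $B_t=\mathrm{End}_{A_t}(V_t)$. This is the central division $E$-algebra Brauer equivalent to $A_t^{\rm op}$. If $b_t$ is its degree, then
$$\dim_{\mathbb Q}V_t=[E:\mathbb Q]\,b_t\,n_\Lambda. \tag{1}$$
Define $C_t\in X_*(T_E)_{\mathbb Q}\subset E\otimes\mathbb C$ by
$$C_t(\phi)=\langle(\mathrm{res}\,\phi)^*,\mu\rangle+\mathbf 1_\Phi(\phi).$$

We shall see that the operators $C_t+H_x$, for $x\in X$, are the projectors onto the $(-1,0)$-parts of Hodge structures on $V_t$. These have a common $S$-invariant polarization. Fix one, $\psi_t$, for each primitive $t$. It induces positive involutions $\dagger$ on $B_t$ and on $M_r(B_t)$.

A *positive form of rank $r$* over $B_t$ is a matrix $a=a^\dagger\in M_r(B_t)$ whose eigenvalues on $V_t^r$ are positive, taken up to $a\sim b^\dagger ab$ with $b\in\mathrm{GL}_r(B_t)$.

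If $E$ is CM, Landherr's theorem says that for each $r\ge1$ the reduced norm is a bijection
$$\{\text{positive forms of rank }r\}\xrightarrow{\ \sim\ }E_0^+/N(E^\times). \tag{2}$$
See [Sch, Ch. 10, §6], or apply [Bo, Theorem 5.11] to the unitary group. If $E$ is totally real, these are the classical quadratic and quaternionic forms, also treated in [Sch].

### 2.4 Configurations

A *configuration* $\mathbf a$ over $\mathcal S$ is a nonempty finite set of primitive types $t=(\Lambda_t,E_t,\Phi_t)$, each with a positive form $a_t$ of some rank $r_t\ge1$. We require every $\mathbb Q$-simple factor of $S$ to act nontrivially on some $V_t$. To $\mathbf a$ we attach:

* the space $V=\bigoplus_tV_t^{r_t}$, with its representation $\rho$ of $S$;
* the form $\psi(v,w)=\sum_t\psi_t^{\oplus r_t}(v_t,a_tw_t)$;
* the subtorus $Z\subset\prod_tT_{E_t}$ such that $X_*(Z)_{\mathbb Q}$ is spanned by the $\Gamma$-conjugates of $C=(C_t)_t$;
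* the group $G=Z\cdot\rho(S)$;
* the $G(\mathbb R)$-conjugacy class $Y$ of the Hodge structures with projectors $C+H_x$.

Two kinds of symmetry act on configurations.

First, the centre $Z_S$ of $S$ acts on $W_\Lambda$ through a homomorphism $Z_S\to U_{k_\Lambda}$ (see §4). By Hilbert 90 this induces
$$\nu_\Lambda\colon H^1(\mathbb Q,Z_S)\to H^1(\mathbb Q,U_{k_\Lambda})=(k_\Lambda)_0^\times/N(k_\Lambda^\times).$$
Put $H^1_+=\ker\big(H^1(\mathbb Q,Z_S)\to H^1(\mathbb R,Z_S)\big)$. On this subgroup the values of $\nu_\Lambda$ are totally positive. So $\mathbb Q^+\times H^1_+$ acts on configurations by
$$(q,\xi)\cdot(a_t)_t=\big(q\,\nu_{\Lambda_t}(\xi)\,a_t\big)_t .$$
In terms of (2), this multiplies $\mathrm{Nrd}(a_t)$ by $(q\,\nu_{\Lambda_t}(\xi))^{r_tb_t}$.

Second, an automorphism $\alpha$ of $\mathcal S$ acts by pull-back, $\rho\mapsto\rho\circ\alpha$. This permutes the types through the induced diagram automorphism and transports the forms. Let $O(\mathcal S)$ be the finite image of $\mathrm{Aut}(\mathcal S)$ in the automorphism group of the Dynkin diagram. Fix lifts $\alpha_1=1,\dots,\alpha_s\in\mathrm{Aut}(\mathcal S)$ of its elements.

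### 2.5 The theorems

**Theorem A.**

1. *Every configuration over $\mathcal S$ gives a Shimura subdatum with base $\mathcal S$. Its generic abelian variety has exactly one simple isogeny factor for each $t$. That factor has multiplicity $r_t$, endomorphism algebra $B_t$ and dimension $\frac12[E_t:\mathbb Q]\,b_t\,n_{\Lambda_t}$.*
2. *Every Shimura subdatum is equivalent to one of these. Its base is unique up to isomorphism.*
3. *Configurations $\mathbf a,\mathbf a'$ over $\mathcal S$ give equivalent subdata if and only if $\alpha_j^*\mathbf a'=(q,\xi)\cdot\mathbf a$ for some $j$ and some $(q,\xi)\in\mathbb Q^+\times H^1_+$.*

Elements of $O(\mathcal S)$ commute with $\Gamma$ and fix $\mu$. Hence, if $X$ is irreducible, $O(\mathcal S)$ embeds in the group of automorphisms of the unique noncompact component of the diagram that fix $\mu$. In particular $O(\mathcal S)=1$ for curves and for all complex balls.

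**Theorem B.** *Let $\Lambda$ be admissible, and let $E$ be a totally real or CM extension of $k_\Lambda$.*

1. *If $\Lambda_0=\emptyset$, a primitive type $(\Lambda,E,\Phi)$ exists if and only if $E=k_\Lambda$.*
2. *If $|\Lambda_0|\ge2$, one exists if and only if $E$ is CM.*
3. *If $|\Lambda_0|=1$, one exists if and only if $E$ is CM and $E/k_\Lambda$ is not a Galois extension with group $(\mathbb Z/2)^2$ or the dihedral group of order $8$.*

The case $\Lambda=\{0\}$ is Schappacher's theorem. Together, Theorems A and B list all generic endomorphism algebras over a given base.

**Theorem C.**

1. *Let $\Lambda\ne\{0\}$ be admissible and let $m\ge1$. There is a primitive type $t$ with $V_t\cong W_\Lambda^m$ as a representation of $S$ if and only if $m=1$ or $\Lambda_0\neq\emptyset$.*
2. *A $\mathbb Q$-representation $V$ of $S$ defines a Kuga fibre variety over $X$ if and only if $\dim V^S$ is even and $\ell(\lambda)\le1$ for all constituents $L_\lambda$ of $V_{\mathbb C}$. If moreover $V\ne0$ and the representation has finite kernel, it underlies a Shimura subdatum with base $\mathcal S$.*

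## 3. The classification without polarizations

Fix a base $\mathcal S$. We also write $H_x$ for its image in a representation.

**Definition 3.1.** An *$\mathcal S$-module* is a $\mathbb Q$-representation $(V,\rho)$ of $S$ together with an element $C\in\mathrm{End}_S(V)\otimes\mathbb C$ such that:

* **(M1)** for all $x\in X$, the operator $P_x=C+H_x$ is idempotent and $P_x+\overline{P_x}=1$;
* **(M2)** $C\in R\otimes\mathbb C$ for some subalgebra $R\subset\mathrm{End}_S(V)$ that is a product of totally real and CM fields.

Morphisms are $S$-linear maps that intertwine the operators $C$.

By (M1), $J_x=i(2P_x-1)$ is a complex structure on $V_{\mathbb R}$. Let $h_x$ be the corresponding Hodge structure. It has type $(-1,0),(0,-1)$, and $P_x$ is its projector onto $V^{-1,0}$. By (F2), the condition $P_x+\overline{P_x}=1$ is equivalent to $C+\overline C=1$.

For a type $t$ and $\phi\in\mathrm{Emb}(E)$, put
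$$p_t(\phi)=\big(\mathrm{res}\,\phi,\ \{\gamma\in\Gamma:\gamma\phi\in\Phi\}\big).$$
This map is $\Gamma$-equivariant for the action $\delta(\lambda,U)=(\delta\lambda,U\delta^{-1})$.

**Lemma 3.2.** *The type $t$ is primitive if and only if $p_t$ is injective.*

*Proof.* By equivariance, the image of $p_t$ is $\mathrm{Emb}(E')$ for a field $k_\Lambda\subset E'\subset E$. The set $\Phi$ is a union of fibres of $p_t$. So primitivity forces $E'=E$. Conversely, if $\Phi$ comes from an intermediate field, then $p_t$ factors through the embeddings of that field. ∎

For totally real $k_\Lambda$, injectivity of $p_t$ is the condition in [Mo, Definition 4.16].

**Proposition 3.3.**

1. *For every type $t$, the pair $(V_t,C_t)$ is an $\mathcal S$-module.*
2. *Every $\mathcal S$-module is a direct sum of modules $V_t$ with $t$ primitive.*
3. *For primitive $t\ne t'$ we have $\mathrm{Hom}(V_t,V_{t'})=0$. For primitive $t$ we have $\mathrm{End}(V_t)=B_t$.*

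*Proof.* The description of the eigenvalues in §2.2 gives the following.

$(*)$ For $\kappa\in\mathbb C$, the operator $\kappa+H_x$ on $L_\lambda$ is idempotent if and only if either $\ell(\lambda)=1$ and $\kappa=\langle\lambda^*,\mu\rangle$, or $\ell(\lambda)=0$ and $\kappa\in\{0,1\}$. In the second case $\langle\lambda^*,\mu\rangle=0$.

(1) Decompose $V_t\otimes\mathbb C=\bigoplus_\phi V_\phi$ under $E$. Each $V_\phi$ is a nonzero multiple of $L_{\mathrm{res}\,\phi}$, and $C_t$ acts on it by $C_t(\phi)$. So $P_x$ is idempotent by $(*)$. The conjugate of $C_t$ is the function $\phi\mapsto C_t(c\phi)$. By (F3),
$$C_t(\phi)+C_t(c\phi)=\ell(\mathrm{res}\,\phi)+\mathbf 1_\Phi(\phi)+\mathbf 1_\Phi(c\phi)=1 .$$
This proves (M1). Condition (M2) holds with $R=E$.

(2) The centre of $\mathrm{End}_S(V)$ is a product of fields $k_\Lambda$. By §2.1 we may enlarge $R$ so that it contains this centre. The idempotents of $R$ split $V$ into a sum of $\mathcal S$-modules, so we may assume that $R=E$ is a field. Then $V$ is a multiple of a single $W_\Lambda$, and $k_\Lambda\subset E$.

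Regard $C$ as a function on $\mathrm{Emb}(E)$. Apply $(*)$ to each $V_\phi$ and use $C+\overline C=1$. It follows that $\Lambda$ is admissible and that $C=C_t$ for the type $t=(\Lambda,E,\Phi)$ with
$$\Phi=\{\phi\in\mathrm{res}^{-1}(\Lambda_0):C(\phi)=1\}.$$
If $\Phi$ comes from a smaller field $E'\supset k_\Lambda$, then $C\in E'\otimes\mathbb C$, and we replace $E$ by $E'$. So we may assume $t$ primitive. Now $V$ is a module over the simple algebra $A_t$, hence a multiple of $V_t$.

(3) Let $f\colon V_t\to V_{t'}$ be a nonzero morphism, where $t,t'$ are primitive. Let $\mathcal O$ be the set of pairs $(\phi,\phi')$ for which the component $V_\phi\to V'_{\phi'}$ of $f$ is nonzero. It is $\Gamma$-stable because $f$ is rational.

Let $(\phi,\phi')\in\mathcal O$. Since $f$ is $S$-linear, $\mathrm{res}\,\phi=\mathrm{res}\,\phi'$. Since $fC_t=C_{t'}f$, we then have $\phi\in\Phi$ if and only if $\phi'\in\Phi'$. Applying this to all conjugates of the pair gives $p_t(\phi)=p_{t'}(\phi')$.

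Thus $p_t$ and $p_{t'}$ have the same orbit as image. By Lemma 3.2, $p_{t'}^{-1}p_t$ is a $\Gamma$-bijection $\mathrm{Emb}(E)\to\mathrm{Emb}(E')$ over $\Lambda$, and it takes $\Phi$ to $\Phi'$. So $t$ and $t'$ are the same type.

When $t=t'$, injectivity of $p_t$ shows that $\mathcal O$ lies in the diagonal. So $f$ is $E$-linear and belongs to $B_t$. Conversely, every element of $B_t$ is a morphism. ∎

## 4. Polarizations and inner automorphisms

A *polarization* of an $\mathcal S$-module is an $S$-invariant alternating $\mathbb Q$-bilinear form $\psi$ such that $\psi(v,J_xw)$ is symmetric and positive definite for all $x\in X$. By (F1) it suffices to check one $x$. A polarization is $J_x$-invariant.

We use Deligne's criterion ([De72, 2.8]; see also [Mi, Theorem 2.1]). Let $M$ be a connected real algebraic group. Let $j\in M(\mathbb R)$ have central square and induce a Cartan involution. Then every real representation of $M$ has an invariant bilinear form $\beta$ such that $\beta(v,jw)$ is symmetric and positive definite. Such a form satisfies
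$$\beta(v,w)=\beta(jv,jw)=\beta(w,j^2v). \tag{3}$$

**Proposition 4.1.** *Every $V_t$ has a polarization $\psi_t$. The isomorphism classes of polarized $\mathcal S$-modules correspond bijectively to the finite families $(a_t)$ of positive forms indexed by distinct primitive types, by the formulas of §2.4.*

*Proof.* Put $M=U_E^\circ\times S$. The function $i(2C_t-1)$ is purely imaginary and changes sign under $c$. So it lies in $\mathrm{Lie}(U_E)_{\mathbb R}$. Define
$$j=\big(\exp(\tfrac{\pi i}2(2C_t-1)),\ \exp(\pi iH_x)\big)\in M(\mathbb R).$$
This element acts on $V_{t,\mathbb R}$ as $\exp(\frac\pi2J_x)=J_x$. It induces a Cartan involution, by (F2) and the compactness of $U_E(\mathbb R)$.

By Deligne's criterion and (3), there is a real $M$-invariant alternating form $\beta$ with $\beta(v,J_xw)$ positive definite. For every $M$-invariant alternating form, $\beta(v,J_xw)$ is symmetric, and its positivity is an open condition. The space of these forms is defined over $\mathbb Q$. Hence it contains a rational polarization.

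Now let $V=\bigoplus V_t^{r_t}$ as in Proposition 3.3, and put $\psi_0=\bigoplus\psi_t^{\oplus r_t}$. Write an arbitrary polarization as $\psi_0(v,aw)$. Both forms are invariant under $S$ and $J_x$. So $a$ commutes with $S$ and $J_x$, and therefore with $C$. Thus $a\in\prod_tM_{r_t}(B_t)$.

On this algebra, $\dagger$ is also the adjoint for the positive definite form $\psi_0(v,J_xw)$. So $a$ defines a polarization exactly when $a=a^\dagger$ and the eigenvalues of $a$ are positive. An automorphism $b$ of the module replaces $a$ by $b^\dagger ab$. ∎

By (F3), $W_\Lambda$ is self-dual. Hence the anti-automorphism of the enveloping algebra that is $-1$ on $\mathfrak s$ descends to an involution $*$ of $A_\Lambda$. It exchanges the factors indexed by $\lambda$ and $\lambda^*$, so it restricts to $\iota$ on $k_\Lambda$. It satisfies $\rho(s)^*=\rho(s)^{-1}$, so $\rho(Z_S)\subset U_{k_\Lambda}$. For any $S$-invariant form $\psi$ on a multiple of $W_\Lambda$,
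$$\psi(uv,w)=\psi(v,u^*w)\qquad(u\in A_\Lambda). \tag{4}$$

Let $\partial\colon S^{\rm ad}(\mathbb Q)\to H^1(\mathbb Q,Z_S)$ be the connecting map. Put $S^{\rm ad}(\mathbb Q)^+=S^{\rm ad}(\mathbb Q)\cap S^{\rm ad}(\mathbb R)^+$.

**Proposition 4.2.**

1. *$\partial\big(S^{\rm ad}(\mathbb Q)^+\big)=H^1_+$.*
2. *Pull-back by $s\in S^{\rm ad}(\mathbb Q)^+$ replaces $(a_t)_t$ by $\big(\nu_{\Lambda_t}(\partial s)\,a_t\big)_t$.*

*Proof.* (1) By (F1), an element $s\in S^{\rm ad}(\mathbb Q)$ lies in $S^{\rm ad}(\mathbb Q)^+$ if and only if $\partial s$ is trivial over $\mathbb R$. It remains to show that each $\xi\in H^1_+$ is in the image of $\partial$. The image of $\xi$ in $H^1(\mathbb Q,S)$ is trivial over $\mathbb R$. It is therefore trivial, because $H^1(\mathbb Q,S)\to H^1(\mathbb R,S)$ is injective for simply connected $S$ [PR, Theorem 6.6]. Exactness gives the claim.

(2) We may assume that $V$ is a multiple of one $W_\Lambda$. Lift $s$ to $\tilde s\in S(\overline{\mathbb Q})$. Conjugation by $\rho(\tilde s)$ preserves $\rho(\mathfrak s)$. So it is an automorphism of $A_\Lambda$, and it is trivial on $k_\Lambda$. By Skolem–Noether, it is conjugation by some $u\in A_\Lambda^\times$. Then $u=z\rho(\tilde s)$ with $z\in T_{k_\Lambda}(\overline{\mathbb Q})$, and
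$$\nu:=u^*u=N(z)\in(k_\Lambda)_0^\times .$$

The class of $\nu$ in $H^1(\mathbb Q,U_{k_\Lambda})$ is that of the cocycle $z^{-1}\gamma(z)$. Since $u$ is rational, this cocycle equals $\rho(\tilde s^{-1}\gamma(\tilde s))^{-1}$. The group $(k_\Lambda)_0^\times/N(k_\Lambda^\times)$ is killed by $2$. Hence $\nu$ represents $\nu_\Lambda(\partial s)$.

Finally, $u\rho(y)=\rho(sys^{-1})u$ for $y\in S$, and $u$ commutes with $C$. So $u$ is an isomorphism of modules $V\to s^*V$. By (4), $\psi(uv,uw)=\psi(v,\nu w)$. ∎

## 5. Proof of Theorem A

**From modules to subdata.** Let $(V,C,\psi)$ be the polarized module of a configuration. Then $\rho$ has finite kernel. The torus $Z$ of §2.4 is the smallest $\mathbb Q$-subgroup whose complex Lie algebra contains $C$. The group $G=Z\rho(S)$ has Lie algebra $\mathfrak z\oplus\mathfrak s$.

A $\mathbb Q$-subgroup of $\mathrm{GL}(V)$ receives $h_x$ if and only if its complex Lie algebra contains $P_x$. So $G$ receives all $h_x$. Let $G'\subset G$ be the smallest $\mathbb Q$-subgroup that does so.

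The group $S(\mathbb Q)$ permutes the $h_x$ and is Zariski dense in $S$. So $S$ normalizes $G'$. Therefore $\mathrm{Lie}(G')=\mathfrak z'\oplus\mathfrak s'$, where $\mathfrak z'\subset\mathfrak z$ and $\mathfrak s'$ is an ideal of $\mathfrak s$. From $H_x\in\mathfrak s'_{\mathbb C}$ and (F2) we get $\mathfrak s'=\mathfrak s$. From $C\in\mathfrak z'_{\mathbb C}=\mathrm{Lie}(G'\cap Z)_{\mathbb C}$ we get $Z\subset G'$. Hence $G'=G$.

In particular $G\subset\mathrm{GSp}(V,\psi)$. Moreover $G^{\rm ad}=S^{\rm ad}$ and $h_x^{\rm ad}=x$. So $(V,\psi,G,Y)$ is a subdatum, and $Y^+=\{h_x:x\in X\}$ is a component of $Y$.

A rational endomorphism commutes with $G$ if and only if it commutes with $S$ and $C$. The rest of part 1 now follows from Proposition 3.3(3) and (1).

**From subdata to modules.** Given a subdatum, choose a component $Y^+$. Choose the sign of $\psi$ so that it polarizes the points of $Y^+$. Let $(S,X)$ be the base.

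For $h\in Y^+$ with image $x\in X$, the Hodge projector is $d\mu_h(1)\in\mathrm{Lie}(G)_{\mathbb C}$. It equals $C+H_x$ with $C$ in the centre of $\mathrm{Lie}(G)_{\mathbb C}$. The element $C$ does not depend on $h$, because the points of $Y^+$ are conjugate. This gives (M1).

The centre of $\mathrm{Lie}(G)$ lies in the centre $R$ of $\mathrm{End}_G(V)$. The algebra $\mathrm{End}_G(V)$ is the endomorphism algebra of the generic abelian variety. So $R$ is a product of totally real and CM fields, by Albert's theorem. This gives (M2).

The form $\psi$ is $S$-invariant because $S$ has no nontrivial characters. So $(V,C,\psi)$ is a polarized $\mathcal S$-module on which $S$ acts with finite kernel. By Proposition 4.1, it comes from a configuration. The subdatum of that configuration has the same $Y^+$. It has the same $G$ by minimality, and hence the same $Y$.

**Equivalences.** Let $f$ be an equivalence between the subdata of polarized modules $(V,C,\psi)$ over $\mathcal S$ and $(V',C',\psi')$ over $\mathcal S'$. Write $(G',Y')$ for the second Shimura datum. By real approximation, $G'(\mathbb Q)$ is transitive on the components of $Y'$. So we may assume that $f$ carries $Y^+$ to $Y'^+$.

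Conjugation by $f$ then induces an isomorphism $\alpha\colon\mathcal S\to\mathcal S'$. This completes part 2. It also carries $P_x$ to $P'_{\alpha x}$ and $H_x$ to $H_{\alpha x}$, hence $C$ to $C'$. The multiplier $q$ of $f$ is positive, because both forms are polarizations. Thus $f$ is an isomorphism of polarized modules
$$(V,C,q\psi)\cong\alpha^*(V',C',\psi').$$
Conversely, any such isomorphism is an equivalence of subdata.

Take $\mathcal S'=\mathcal S$. By (F1), the kernel of $\mathrm{Aut}(\mathcal S)\to O(\mathcal S)$ is $S^{\rm ad}(\mathbb Q)^+$. So the automorphisms of $\mathcal S$ are the $\alpha_j\circ s$ with $s\in S^{\rm ad}(\mathbb Q)^+$. Part 3 follows from Propositions 4.1 and 4.2. ∎

## 6. Proof of Theorem B

Write $k=k_\Lambda$. If $\Lambda_0=\emptyset$, then $\Phi=\emptyset$, which comes from $k$. This proves part 1.

Suppose $\Lambda_0\neq\emptyset$. The condition $\Phi\cap c\Phi=\emptyset$ forces $E$ to be CM, so assume this. Fix $\lambda\in\Lambda_0$ and put $\Omega=\mathrm{res}^{-1}(\lambda)$. For an intermediate field $E'$, call the fibres of $\Omega\to\mathrm{Emb}(E')$ the *$E'$-blocks*. Each has $[E:E']$ elements.

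If $k$ is CM, then $c\lambda\ne\lambda$, so $\Phi\cap\Omega$ can be prescribed arbitrarily. Take it to be a single point. Then $\Phi$ is primitive. In this case $|\Lambda_0|$ is even, so part 3 does not arise.

From now on $k$ is totally real. Put $[E:k]=2n$. A *half* is a subset $\Psi$ with $\Omega=\Psi\sqcup c\Psi$. There are $2^n$ halves. Call a half *bad* if it is a union of $E'$-blocks for some $E'\ne E$, and *good* otherwise. Any $\Phi$ that extends a good half is primitive.

**Counting bad halves.** Among the maximal proper intermediate fields of $E/k$, let $E_1,\dots,E_m$ be those that are CM. Put $e_i=[E:E_i]$. Then $e_i$ divides $n$.

The blocks of a totally real field are $c$-stable. So every bad half is a union of $E_i$-blocks for some $i$. For a given $i$ there are exactly $2^{n/e_i}$ such halves.

Fix $\omega\in\Omega$. Two distinct fields $E_i$ generate $E$, so their blocks through $\omega$ meet only in $\omega$. None of these blocks contains $c\omega$. If $\beta$ is the number of bad halves, we obtain
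$$\beta\le\sum_i2^{n/e_i},\qquad \sum_i(e_i-1)\le2n-2 .$$
If $n$ is odd, then all $e_i\ge3$, so $\beta\le(n-1)2^{n/3}<2^n$. If $n\ge8$, then $\beta\le(2n-2)2^{n/2}<2^n$.

For $n\in\{2,4,6\}$, put $\Delta=\mathrm{Aut}(E/k)$. Its order divides $2n$, and $\iota$ is a central involution in it. Let $u$ be the number of indices with $e_i=2$. This is the number of involutions in $\Delta$ other than $\iota$.

* Let $n=6$. Then $u\le6$. This is clear if $|\Delta|\le6$. If $|\Delta|=12$, take $y$ of order $3$; the six elements $1,\iota,y^{\pm1},\iota y^{\pm1}$ are not counted by $u$. Hence $\beta\le8u+4\cdot\frac{10-u}2\le56<64$.
* Let $n=4$. Then $e_i\in\{2,4\}$, and at most two of the $e_i$ equal $4$. If $u\le2$, then $\beta\le8+4<16$. If $u>2$, then $\Delta$ has order $8$ and more than three involutions. So it is $(\mathbb Z/2)^3$ or dihedral.
* Let $n=2$. Then all $e_i=2$. Either $u=0$ and $\beta=0$, or $\Delta=(\mathbb Z/2)^2$.

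**The three remaining groups.** In these cases $E/k$ is Galois. Identify $\Omega$ with $\Delta$ by $\sigma\mapsto\omega\sigma$. Then $c$ acts as multiplication by $\iota$. A half is good, and a set $\Phi$ is primitive, exactly when its stabilizer for the right action of $\Delta$ is trivial.

Suppose $\Delta=\langle\iota\rangle\times\Delta'$ with $\Delta'=(\mathbb Z/2)^2$. Take the half $\Psi=\{\iota\}\cup(\Delta'\smallsetminus\{1\})$. It meets the two cosets of $\Delta'$ in one and three points. So any element stabilizing it fixes $\iota$, and $\Psi$ is good.

Suppose $\Delta$ is $(\mathbb Z/2)^2$ or dihedral of order $8$. It has exactly $n$ involutions other than $\iota$, and each stabilizes exactly $2^{n/2}$ halves. Every subgroup of order at least $4$ contains $\iota$, and so stabilizes no half. These $n$ sets of halves are therefore disjoint. Since $n2^{n/2}=2^n$ for $n=2,4$, they exhaust all halves. So every half has a stabilizer of order exactly $2$.

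If $|\Lambda_0|=1$, then $\Phi$ is a half, and it is never primitive. If $|\Lambda_0|\ge2$, choose halves with different stabilizers over two elements of $\Lambda_0$. Any $\Phi$ that contains both has trivial stabilizer. ∎

## 7. Multiplicities and dimensions

Let $b_\Lambda$ be the index of $A_\Lambda$. Then $\dim W_\Lambda=[k_\Lambda:\mathbb Q]\,b_\Lambda n_\Lambda$. By (1), as a representation of $S$,
$$V_t\cong W_\Lambda^m,\qquad m=[E:k_\Lambda]\,b_t/b_\Lambda. \tag{5}$$
The next lemma extends [Mo, Lemma 3.4] to all bases.

**Lemma 7.1.** *Let $\Lambda\ne\{0\}$ be admissible, with $k=k_\Lambda$ totally real and $\Lambda_0\ne\emptyset$. Then $b_\Lambda=2$.*

*Proof.* The involution $*$ is $k$-linear, so the Brauer class of $A_\Lambda$ has order at most $2$. Over a number field, this gives $b_\Lambda\le2$.

Suppose $b_\Lambda=1$, so that $A_\Lambda=\mathrm{End}_k(W_\Lambda)$. Then $*$ is the adjoint involution of a nondegenerate $k$-bilinear form $\beta_0$, and this form is $S$-invariant. For each $\lambda\in\Lambda$, the real representation $W_\Lambda\otimes_{k,\lambda}\mathbb R$ is absolutely irreducible. Its invariant bilinear forms are therefore the multiples of $\beta_0$.

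Since $\lambda=\lambda^*$, the eigenvalues of $H_x$ on $L_\lambda$ are $\pm\ell(\lambda)/2$. So $j=\exp(\pi iH_x)$ satisfies $j^2=(-1)^{\ell(\lambda)}$ on $L_\lambda$. By Deligne's criterion and (3), $\beta_0$ is symmetric if $\Lambda_0\ne\emptyset$, and alternating if $\Lambda_1\neq\emptyset$. But $\Lambda_1\ne\emptyset$ by (F2), because $\Lambda\neq\{0\}$. This is a contradiction. ∎

**Proof of Theorem C.** (1) Put $k=k_\Lambda$. If $\Lambda_0=\emptyset$, the only primitive type has $E=k$, and it gives $m=1$.

Let $\Lambda_0\ne\emptyset$ and $m\ge1$. Let $\Pi$ be the set of finite places of $k_0$ that lie below a place where $A_\Lambda$ ramifies. Choose a finite place $v\notin\Pi$. There is a totally real extension $E_0/k_0$ of degree $m$ in which all places of $\Pi\cup\{v\}$ split completely. To obtain it, use weak approximation to choose a monic polynomial of degree $m$ that has $m$ distinct roots at these places and at all real places, and is irreducible at one further place.

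If $k$ is CM, take $E=k\otimes_{k_0}E_0$. Then $[E:k]=m$. The nonzero local invariants of $A_\Lambda$ are unchanged over $E$, so $b_t=b_\Lambda$.

If $k$ is totally real, choose a totally imaginary quadratic extension $E/E_0$ in which the places above $\Pi$ are inert. If $m\ge2$, require also that one place above $v$ splits and another is inert. Then $[E:k]=2m$, and $E/k$ is not Galois when $m\ge2$. By Lemma 7.1, $b_\Lambda=2$. The field $E$ splits $A_\Lambda$ at every place, so $b_t=1$.

In both cases Theorem B gives a primitive type on $E$. By (5), its multiplicity is $m$.

(2) The representation $V$ defines a Kuga fibre variety if it has an invariant symplectic form and a compatible positive complex structure $J$ satisfying Satake's condition $(H_1)$. That condition says that $\frac12J-iH_x$ commutes with $\mathfrak s$. In our notation this is (M1) together with a polarization; condition (M2) is not required.

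The necessity is Satake's, and we recall the argument. On an isotypic part $L_\lambda\otimes U$ of $V_{\mathbb C}$, the operator $C$ acts only on $U$. So $P_x$ has two eigenvalues that differ by $\ell(\lambda)$, which forces $\ell(\lambda)\le1$. Also $J_x$ preserves $V^S_{\mathbb R}$, so $\dim V^S$ is even.

Conversely, suppose the conditions hold. Then $V$ is a sum of trivial planes and of representations $W_\Lambda$ with $\Lambda\ne\{0\}$ admissible. Each plane underlies the module of a CM elliptic curve. Each $W_\Lambda$ underlies a module, by part 1. The sum has a polarization by Proposition 4.1. The last assertion follows from Theorem A. ∎

We now list the admissible orbits. On each noncompact component of the Dynkin diagram, $\mu$ is the fundamental coweight of one *special* node. The nodes $v$ whose fundamental weight satisfies $\ell(\varpi_v)=1$ are given by the table of Satake and Deligne [De79, 1.3.9]. We use Bourbaki's numbering, and we number $D_4$ so that its special node is $1$.

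| Component | Special node | Nodes with $\ell=1$ | Dimension of $L_{\varpi_v}$ |
|---|---|---|---|
| $A_n$ | $1$ or $n$ | all $v$ | $\binom{n+1}{v}$ |
| $A_n$ | any other | $1,\ n$ | $n+1$ |
| $B_n$ | $1$ | $n$ | $2^n$ |
| $C_n$ | $n$ | $1$ | $2n$ |
| $D_n$, $n\ge4$ | $1$ | $n-1,\ n$ | $2^{n-1}$ |
| $D_n$, $n\ge5$ | $n-1$ or $n$ | $1$ | $2n$ |
| $E_6$, $E_7$ | any | none | |

**Lemma 7.2** (Satake's conditions)**.** *The admissible orbits are the orbits of the weights $\sum_{v\in I}\varpi_v$, where $I$ is a set of nodes with the following property. Every conjugate $\gamma I$ has at most one node in the union of the noncompact components, and such a node appears in the third column of the table.*

*Proof.* The function $\ell$ is additive. It is $0$ on the fundamental weights of compact components and at least $1$ on the others. By (F2), every node has a conjugate in a noncompact component. So an admissible weight has all coefficients at most $1$, and the condition $\ell\le1$ on its orbit is the stated one. ∎

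Here is a numerical consequence of the classification.

**Corollary 7.3.** *Let $g\ge2$, and let $p$ be its least prime factor. The least positive dimension of a Shimura subvariety of $\mathcal A_g$ with simple generic abelian variety is $p-1$.*

*Proof.* Such a subvariety, of dimension $d\ge1$, comes from one primitive type with $2g=[E:\mathbb Q]\,b_tn_\Lambda$ and $n_\Lambda\ge2$.

The dimension of an irreducible hermitian domain is at least the number of nodes of its diagram. So every component of the diagram of $S$ has at most $d$ nodes. By Lemma 7.2, the nodes of $I$ lie in distinct components, and $n_\Lambda$ is a product of entries in the last column of the table. Hence its prime factors are at most $d+1$.

Suppose $d<p-1$. Then $g$ is odd and prime to $n_\Lambda$. So $n_\Lambda=2$ and $g=[E:\mathbb Q]b_t$. Since $b_t$ divides $n_\Lambda$, we get $b_t=1$. The field $E$ has odd degree, so it is totally real. Therefore $\Lambda_0=\emptyset$ and $E=k_\Lambda$. Now $\Lambda$ consists of the standard weights of $g$ distinct noncompact factors $\mathrm{SL}_2$. This gives $d\ge g\ge p$, a contradiction.

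For existence, take a totally real field $F$ of degree $g/p$.

* If $p=2$, let $W=D$ be a quaternion division algebra over $F$ that splits at exactly one real place. Put $S=\mathrm{Res}_{F/\mathbb Q}\mathrm{SL}_1(D)$.
* If $p$ is odd, let $W$ be a hermitian space of rank $p$ over a CM quadratic extension of $F$. Choose it of signature $(p-1,1)$ at one real place and definite at the others. Put $S=\mathrm{Res}_{F/\mathbb Q}\mathrm{SU}(W)$.

In both cases $\dim X=p-1$, and $W$ is irreducible of dimension $2g$ with admissible orbit. Apply Theorem C(1) with $m=1$, and then Theorem A. ∎

## 8. Curves and surfaces

### Curves

Here $S=\mathrm{Res}_{F/\mathbb Q}\mathrm{SL}_1(D)$, where $D$ is a quaternion algebra over a totally real field $F$ that splits at exactly one real place $\sigma_{\rm nc}$.

By Lemma 7.2, the admissible orbits are all the orbits $\Lambda$ of subsets $I\subset\mathrm{Emb}(F)$. The set $\Lambda_0$ consists of the members that omit $\sigma_{\rm nc}$. The orbit $\{\emptyset\}$ gives the CM factors. The orbit $\{\mathrm{Emb}(F)\}$ gives Moonen's Construction 1, and the other orbits give his Construction 2.

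For $f\in F^\times$, let $N_\Lambda(f)\in k_\Lambda^\times$ be the element whose image under the embedding $I\in\Lambda$ is $\prod_{\sigma\in I}\sigma(f)$.

**Corollary 8.1.**

1. *The equivalence classes of subdata with this base correspond bijectively to the configurations modulo $\mathbb Q^+\times F^+$, acting by $a_t\mapsto q\,N_{\Lambda_t}(f)\,a_t$.*
2. *Let $t=(\Lambda,E,\Phi)$ be primitive, with $E$ CM and $\Lambda\ne\{\emptyset\}$, and let $r\ge1$. The classes with underlying module $V_t^r$ correspond bijectively, via $\mathrm{Nrd}(a_t)$, to*
$$E_0^+\Big/\,N(E^\times)\cdot\big(\mathbb Q^+N_\Lambda(F^+)\big)^{rb_t}.$$
3. *The case $|\Lambda_0|=1$ of Theorem B occurs exactly when $\Lambda$ consists of the complements of the fibres of $\mathrm{Emb}(F)\to\mathrm{Emb}(k)$, for a subfield $k\subset F$.*

*Proof.* We have $O(\mathcal S)=1$. The elements of $S^{\rm ad}(\mathbb Q)^+$ are represented by the $d\in D^\times$ with $\mathrm{Nrd}(d)\in F^+$. Put $D_\sigma=D\otimes_{F,\sigma}\overline{\mathbb Q}$. Then
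$$A_\Lambda\otimes\overline{\mathbb Q}=\prod_{I\in\Lambda}\bigotimes_{\sigma\in I}D_\sigma,$$
and $*$ is the tensor product of the canonical involutions.

In the proof of Proposition 4.2 we may take the $\Gamma$-invariant element $u=(\bigotimes_{\sigma\in I}d)_I$. This gives $u^*u=N_\Lambda(\mathrm{Nrd}\,d)$. By the Hasse–Schilling norm theorem, every element of $F^+$ is a reduced norm. Part 1 now follows from Theorem A, and part 2 follows from (2).

For part 3, note that every $\sigma\in\mathrm{Emb}(F)$ is omitted by exactly $|\Lambda_0|$ members of $\Lambda$. This number is $1$ if and only if the complements of the members partition $\mathrm{Emb}(F)$. The $\Gamma$-stable partitions correspond to the subfields of $F$. ∎

**Example 8.2.** Let $F\ne\mathbb Q$, let $\Lambda$ be the orbit of singletons, and let $E/F$ be a CM quadratic extension that splits $D$. Fix $\Phi$ and take $r=1$. Then $b_t=1$ and $N_\Lambda$ is the identity. So all polarizations give equivalent subdata.

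The sufficient condition for equivalence in [Mo, 5.8] only reduces the polarizations to the group $F^+/\mathbb Q^+N(E^\times)$, and this group is infinite. Indeed, by Chebotarev's theorem, infinitely many primes $p$ split completely in $F$ and have all their factors inert in $E$. For two factors $\mathfrak p\ne\mathfrak p'$ of such a $p$, the map $v_{\mathfrak p}+v_{\mathfrak p'}\bmod2$ is a character of the group. These characters are distinct by weak approximation. So that sufficient condition is not necessary.

**Remark 8.3.** The recipe for non-simple curves in [Mo, 6.2] requires distinct non-CM isotypic pieces to have different underlying irreducible representations of $S$. As stated, this omits the configurations that contain two types with the same $\Lambda$ and different $(E,\Phi)$. By Theorem B, such configurations exist whenever $F\ne\mathbb Q$. The correct requirement is that the types be distinct.

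### Surfaces

There are two families of bases of dimension $2$. Lemma 7.2 gives their admissible orbits, and Theorems A and B then give all Shimura surfaces in $\mathcal A_g$.

* **The bidisc.** Here $S=\mathrm{Res}_{F/\mathbb Q}\mathrm{SL}_1(D)$, where $F$ is a totally real field or a product of two. The algebra $D$ splits at exactly two real places $\sigma_1,\sigma_2$, with at least one on each factor of $F$. The admissible orbits are the orbits of subsets $I\subset\mathrm{Emb}(F)$ in which no member contains both $\sigma_1$ and $\sigma_2$. The set $\Lambda_0$ consists of the members that contain neither. The field $k_\Lambda$ is totally real, and $n_\Lambda=2^{|I|}$.
* **The $2$-ball.** Here $S$ is the restriction of scalars of a special unitary group of degree $3$ for a CM field $K$. The nodes of the diagram form the $\Gamma$-set $\mathrm{Emb}(K)$, and exactly one component $\{\sigma,c\sigma\}$ is noncompact. The admissible orbits are the orbits of all subsets $I$ with $I\cap cI=\emptyset$. The set $\Lambda_0$ consists of the members disjoint from $\{\sigma,c\sigma\}$. We have $n_\Lambda=3^{|I|}$, and $k_\Lambda$ is CM when $I\ne\emptyset$.
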